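\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tref}{Theorem}
\numberwithin{equation}{section}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Pt{\tilde{\mathbb{P}}}
\newcommand\Et{\tilde{\mathbb{E}}}
\newcommand\ER{\mathrm{ER}}
\newcommand\cG{\mathscr{G}_n}
\newcommand\cC{\mathscr{C}}
\newcommand\cA{\mathcal{A}_n}
\newcommand\cF{\mathcal{F}_n}
\newcommand\un{\mathbf{1}}
\renewcommand\epsilon{\varepsilon}

\begin{document}
\title{A martingale for the fluctuations of the giant component of an
Erd\H{o}s-R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Enriquez,
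Faraud and Lemaire for the giant component of the Erd\H{o}s-R\'enyi graph
process. It rests on one exact identity: if $K(t)$ is the order of the
component of a given vertex when the edge probability is $t/n$, then
$(1+z(1-t/n)^{-K(t)})^{n-K(t)}$ is a martingale in $t$ for every complex $z$.
\end{abstract}

\section{Introduction}

The random graph $\ER(n,p)$ has vertex set $[n]=\{1,\ldots,n\}$ and contains
each possible edge independently with probability $p$. For $t>1$, let $\rho(t)$
be the root in $(0,1)$ of
\begin{equation}\label{eq:rho}
1-y=e^{-ty}.
\end{equation}
The supercritical phase is described by the following classical result.

\begin{tref}[Erd\H{o}s and R\'enyi \cite{ER}; see Theorem 5.4 in \cite{JLR}]
Fix $t>1$. The order (number of vertices) of the largest component of
$\ER(n,t/n)$, divided by $n$, converges in probability to $\rho(t)$. With
probability tending to one, all the other components have order $O(\ln n)$.
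\end{tref}

For fixed $t$, the order of this giant component has Gaussian fluctuations on
the scale $\sqrt n$. This goes back to Stepanov \cite{Stepanov}. Among the
later proofs, Pittel \cite{Pittel} counted tree components, Barraez, Boucheron
and Fernandez de la Vega \cite{BBF} and Bollob\'as and Riordan \cite{BR} ran an
exploration process, and R\'ath \cite{Rath} used an exact formula for the
component of one vertex.

To let $t$ vary, give the pairs of vertices independent weights, uniform on
$[0,1]$, and let $\cG(t)$ be the graph formed by the pairs of weight at most
$t/n$. Janson \cite{Janson} conjectured that the fluctuations of the giant
component of $\cG(t)$ converge to a Gaussian process. Enriquez, Faraud and
Lemaire \cite{EFL} proved this by estimating three moments of the infinitesimal
increments. A shorter proof was then found by Corujo, Lemaire and Limic
\cite{CLL}, who also treated the barely supercritical regime. They start from
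Limic's theorem \cite{Limic}, which encodes the whole process of component
orders by the excursions of a family of walks, apply Donsker's theorem for
empirical processes, and control both ends of the longest excursion uniformly
in $t$. Clancy \cite{Clancy} extended that method to rank-one graphs. Bhamidi,
Budhiraja and Sakanaveeti \cite{BBS} obtained the result from an infinite
dimensional limit theorem for the numbers of small components.

Our purpose is to give a more direct proof. Write $L_n(t)$ for the largest
order of a component of $\cG(t)$, and set, for $t>1$,
\[
X_n(t)=\frac{L_n(t)-n\rho(t)}{\sqrt n},\qquad
u(t)=\frac1{1-\rho(t)}-t,\qquad v(t)=\frac1{1-\rho(t)}-1.
\]
Since $t=-\ln(1-\rho(t))/\rho(t)$, the functions $\rho$ and $v$ are continuous
and increasing. The function $u$ is continuous, and it is positive because
$-\ln(1-y)<y/(1-y)$ on $(0,1)$.

\begin{thm}[Theorem 1.1 in \cite{EFL}]\label{main}
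Let $1<t_0<t_1$ and let $B$ be a standard Brownian motion. In the Skorohod
space $D([t_0,t_1])$, the sequence $(X_n)_n$ converges in distribution to
\[
X(t)=\frac{B(v(t))}{u(t)},\qquad t\in[t_0,t_1].
\]
\end{thm}

We work on the graph itself, with an exact martingale in the parameter $t$
(Lemma~\ref{lem:mart}). No exploration, encoding, large deviation bound or
earlier central limit theorem is needed. The only fact about random graphs that
we quote is the theorem of Erd\H{o}s and R\'enyi above, applied at finitely
many times.

The closest earlier work is \cite{Rath}. The \emph{expectation} of our
martingale at a fixed time is equivalent to the case $j\le0$ of Proposition 1.1
there. R\'ath proves it by comparing graphs with different numbers of vertices,
and he reaches the giant through the component of one vertex; we use both
ideas. Identities of this kind were known earlier for the final size of an
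epidemic with fixed parameters, see Ball \cite{Ball} and Lef\`evre and Picard
\cite{LP}. What we add, and have not found in the literature, is that the
identity comes from a martingale in $t$ and that this martingale yields the
limit of the whole process.

Section~\ref{sec:heur} explains where the martingale comes from.
Section~\ref{sec:rep} constructs it and reduces Theorem~\ref{main} to the
convergence of a real martingale $W_n$. The finite dimensional distributions of
$W_n$ are treated in Section~\ref{sec:fdd} and its tightness in
Section~\ref{sec:tight}.

\section{Heuristic}\label{sec:heur}

This section is not used in the proof. A vertex stays outside the giant
component as long as it has no edge to it, and this should have probability
close to $e^{-tL_n(t)/n}\approx1-\rho(t)$. Give each outside vertex a mass
equal to the inverse of this probability, and the other vertices mass zero. If
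the vertices joined the giant independently, the masses would be $n$
independent martingales with mean $1$ and variance $v(t)$. We therefore expect
\[
\frac{n-(n-L_n(t))e^{tL_n(t)/n}}{\sqrt n}\approx B(v(t)).
\]
Linearizing around $L_n(t)=n\rho(t)$ turns the left-hand side into
$u(t)X_n(t)$, which gives the formula of Theorem~\ref{main}.

The vertices are not independent. However, if the giant is replaced by the
component of a given vertex, any product of masses of distinct vertices is an
exact martingale, and this is enough.

\section{A martingale representation of the giant component}\label{sec:rep}

Throughout, $n\ge2t_1$. Every $O(\cdot)$ below is a deterministic bound,
uniform in time up to $t_1$.

\subsection{The component of one vertex}

Let $x$ be a uniform vertex, independent of the weights. Let $\cC(t)$ be the
vertex set of its component in $\cG(t)$, and set
\[
K_n(t)=|\cC(t)|,\qquad Q_n(t)=\Big(1-\frac tn\Big)^{-K_n(t)},\qquad
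\cF(t)=\sigma\big(x,\ \cC(r),\ r\le t\big).
\]
All martingales are relative to this filtration, which is smaller than that of
the whole graph.

\begin{lem}\label{lem:mart}
For every $z\in\mathbb C$, the process $(1+zQ_n(t))^{n-K_n(t)}$,
$0\le t\le t_1$, is a martingale.
\end{lem}

\begin{proof}
We condition on $x$. Expanding the power gives
\[
(1+zQ_n(t))^{n-K_n(t)}=\sum_{J\subset[n]\setminus\{x\}}z^{|J|}N_J(t),
\qquad N_J(t)=Q_n(t)^{|J|}\,\un_{\{J\cap\cC(t)=\emptyset\}},
\]
so it suffices to show that each $N_J$ is a martingale.

Let $\cC^J(t)$ be the component of $x$ in the graph $\cG(t)$ with the vertices
of $J$ deleted. The event $\{J\cap\cC(t)=\emptyset\}$ occurs if and only if
$\cG(t)$ has no edge between $J$ and $\cC^J(t)$. The weights of the pairs
meeting $J$ are independent of the process $\cC^J$. Given that process, the
event thus has probability $(1-t/n)^{|J|\,|\cC^J(t)|}$. On the event,
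$\cC(r)=\cC^J(r)$ for all $r\le t$, and so $Q_n(t)^{|J|}$ is exactly the
inverse of this probability. Hence, for $s\le t$ and every bounded measurable
functional $\Phi$,
\[
\E\big[\Phi(\cC(r),\,r\le s)\,N_J(t)\big]=\E\big[\Phi(\cC^J(r),\,r\le s)\big].
\]
The right-hand side does not depend on $t\in[s,t_1]$, which is the martingale
property.
\end{proof}

Note that
\begin{equation}\label{eq:Q}
Q_n(t)=e^{tK_n(t)/n}+O(n^{-1});
\end{equation}
in particular $Q_n=O(1)$. Define
\[
W_n=\frac{n-(n-K_n)Q_n}{\sqrt n},\qquad
V_n=\Big(1-\frac{K_n}n\Big)Q_n^2-1=O(1).
\]
We draw two consequences from Lemma~\ref{lem:mart}.

First, take the coefficients of $z$ and $z^2$. They show that $(n-K_n)Q_n$ and
$(n-K_n)(n-K_n-1)Q_n^2$ are martingales, with means $n-1$ and $(n-1)(n-2)$.
Therefore $W_n$ is a martingale and, by expanding the square,
\begin{equation}\label{eq:L2}
\E[W_n(t)^2]=\E[V_n(t)]+\frac2n=O(1).
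\end{equation}

Second, fix $\theta\in\mathbb R$ and take $z=-i\theta/\sqrt n$. Then
\[
Y_n=e^{i\theta\sqrt n-\theta^2/2}
\Big(1-\frac{i\theta Q_n}{\sqrt n}\Big)^{n-K_n}
\]
is a martingale. The expansion $\ln(1+w)=w-w^2/2+O(|w|^3)$ near $0$ gives, with
a constant depending on $\theta$,
\begin{equation}\label{eq:Y}
Y_n=\exp\Big(i\theta W_n+\frac{\theta^2}2V_n\Big)+O(n^{-1/2}).
\end{equation}

\subsection{From one vertex to the giant component}

We now condition the component of $x$ to be large at time $t_0$. Set
\[
\cA=\{K_n(t_0)>n^{1/4}\},\qquad \Pt=\P(\,\cdot\mid\cA),
\]
and write $\Et$ for the corresponding expectation. The next lemma is a simple
consequence of the theorem of Erd\H{o}s and R\'enyi; it is proved in
Appendix~\ref{sec:rare}.

\begin{lem}\label{lem:giant}
As $n\to\infty$:
\begin{enumerate}
\item[(a)] $\P(\cA)\to\rho(t_0)>0$, and $\Pt(F)-\P(F)\to0$ uniformly over the
events $F$ that depend only on the weights;
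\item[(b)] $\sup_{t_0\le t\le t_1}|K_n(t)/n-\rho(t)|\to0$ in
$\Pt$-probability;
\item[(c)] $\Pt\big(K_n(t)=L_n(t)\text{ for all }t\in[t_0,t_1]\big)\to1$.
\end{enumerate}
\end{lem}

Since $\cA\in\cF(t_0)$, both $W_n$ and $Y_n$ remain martingales on $[t_0,t_1]$
under $\Pt$. By \eqref{eq:L2} and (a),
\begin{equation}\label{eq:L2t}
\Et[W_n(t)^2]=O(1).
\end{equation}

\begin{prop}\label{prop:lin}
$\sup_{t_0\le t\le t_1}|X_n(t)-W_n(t)/u(t)|\to0$ in $\Pt$-probability.
\end{prop}

\begin{proof}
Let $g_t(y)=1-(1-y)e^{ty}$. By \eqref{eq:Q},
$W_n(t)=\sqrt n\,g_t(K_n(t)/n)+O(n^{-1/2})$. By \eqref{eq:rho},
$g_t(\rho(t))=0$ and $g_t'(\rho(t))=u(t)$. Taylor's formula thus gives, on the
event in (c),
\[
W_n(t)=\big(u(t)+O(|K_n(t)/n-\rho(t)|)\big)X_n(t)+O(n^{-1/2}).
\]
By (b), the factor in front of $X_n(t)$ converges uniformly in
$\Pt$-probability to $u$, which is bounded away from zero on $[t_0,t_1]$. By
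\eqref{eq:L2t} and Doob's inequality, $\sup_{[t_0,t_1]}|W_n|$ is bounded in
$\Pt$-probability. Dividing by the factor gives the result.
\end{proof}

It remains to prove that
\begin{equation}\label{eq:goal}
\text{under $\Pt$, $W_n$ converges in distribution to $B\circ v$ in
$D([t_0,t_1])$.}
\end{equation}
Indeed, Proposition~\ref{prop:lin} then shows that $X_n$ converges to $X$ under
$\Pt$. As $X_n$ depends only on the weights, Lemma~\ref{lem:giant}(a) transfers
this convergence to $\P$.

\section{Convergence of the finite dimensional distributions}\label{sec:fdd}

Let $t\in[t_0,t_1]$. By \eqref{eq:Q} and Lemma~\ref{lem:giant}(b), the bounded
variables $V_n(t)$ converge in $\Pt$-probability to
$(1-\rho(t))e^{2t\rho(t)}-1=v(t)$. So \eqref{eq:Y} becomes
\begin{equation}\label{eq:Yv}
\Et\Big|Y_n(t)-e^{\theta^2v(t)/2}e^{i\theta W_n(t)}\Big|\longrightarrow0.
\end{equation}

\paragraph*{One time.}
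Whenever $K_n(s)\le n^{1/4}$, \eqref{eq:Q} gives $Q_n(s)=1+O(n^{-3/4})$. Then
$W_n(s)$ and $V_n(s)$ are $O(n^{-1/4})$, and $Y_n(s)=1+O(n^{-1/4})$ by
\eqref{eq:Y}. This applies almost surely at $s=0$, and on $\cA^c$ at $s=t_0$.
As $Y_n$ is a martingale under $\P$,
\[
\E\big[(Y_n(t_0)-1)\un_{\cA}\big]
=\E[Y_n(0)-1]-\E\big[(Y_n(t_0)-1)\un_{\cA^c}\big]=O(n^{-1/4}).
\]
Hence $\Et[Y_n(t)]=\Et[Y_n(t_0)]\to1$, and \eqref{eq:Yv} yields
\begin{equation}\label{eq:one}
\Et\big[e^{i\theta W_n(t)}\big]\longrightarrow e^{-\theta^2v(t)/2}.
\end{equation}

\paragraph*{Several times.}
Let $k\ge2$, $t_0\le s_1<\cdots<s_k\le t_1$ and
$\theta_1,\ldots,\theta_{k-1},\theta\in\mathbb R$. The variable
$\xi_n=\exp(i\sum_{j<k}\theta_jW_n(s_j))$ is $\cF(s_{k-1})$-measurable and has
modulus one. Therefore $\Et[\xi_nY_n(s_k)]=\Et[\xi_nY_n(s_{k-1})]$, and by
\eqref{eq:Yv},
\[
\Et\big[\xi_ne^{i\theta W_n(s_k)}\big]
=e^{-\theta^2(v(s_k)-v(s_{k-1}))/2}\,
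\Et\big[\xi_ne^{i\theta W_n(s_{k-1})}\big]+o(1).
\]
The characteristic functions of $B\circ v$ satisfy the same recursion without
the error term. By induction on $k$, starting from \eqref{eq:one}, the finite
dimensional distributions of $W_n$ under $\Pt$ converge to those of $B\circ v$.

\section{Tightness}\label{sec:tight}

Let $\omega_n(\delta)$ be the supremum of $|W_n(t)-W_n(s)|$ over
$s,t\in[t_0,t_1]$ with $|t-s|\le\delta$. Given the convergence of the finite
dimensional distributions, the standard criterion (Theorems 15.1 and 15.5 in
\cite{Billingsley}) reduces \eqref{eq:goal} to
\begin{equation}\label{eq:mod}
\lim_{\delta\to0}\limsup_{n\to\infty}\Pt\big(\omega_n(\delta)>6\epsilon\big)=0
\quad\text{for every }\epsilon>0.
\end{equation}
For uniformly integrable martingales with a Brownian limit this is automatic,
as shown by Loynes \cite{Loynes} (see also Aldous \cite{Aldous}). We include
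the short argument.

Fix $s<t$ in $[t_0,t_1]$. Doob's inequality for the submartingale
$r\mapsto(|W_n(r)-W_n(s)|-\epsilon)^+$ gives
\[
\Pt\Big(\sup_{s\le r\le t}|W_n(r)-W_n(s)|>2\epsilon\Big)
\le\frac1\epsilon\,\Et\big[(|W_n(t)-W_n(s)|-\epsilon)^+\big].
\]
The increment $W_n(t)-W_n(s)$ converges in distribution by
Section~\ref{sec:fdd}, and it is uniformly integrable by \eqref{eq:L2t}. So the
right-hand side converges to
\[
\frac1\epsilon\,\E\big[(|B(v(t))-B(v(s))|-\epsilon)^+\big]
\le\frac{3(v(t)-v(s))^2}{\epsilon^4},
\]
where we used $(|y|-\epsilon)^+\le y^4/\epsilon^3$.

Cut $[t_0,t_1]$ into $m$ intervals over which $v$ has equal increments, and let
$\delta$ be smaller than all their lengths. Two times at distance at most
$\delta$ lie in the same interval or in adjacent ones. Thus, if
$\omega_n(\delta)>6\epsilon$, then on one of the intervals $W_n$ moves by more
than $2\epsilon$ from its value at the left endpoint. A union bound gives
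\[
\limsup_{n\to\infty}\Pt\big(\omega_n(\delta)>6\epsilon\big)
\le\frac{3(v(t_1)-v(t_0))^2}{m\,\epsilon^4}.
\]
Letting $m\to\infty$ proves \eqref{eq:mod}, hence \eqref{eq:goal} and
Theorem~\ref{main}.\qed

\appendix
\section{Proof of Lemma \ref{lem:giant}}\label{sec:rare}

Call a component \emph{large} if its order exceeds $n^{1/4}$.

\paragraph*{Assertion (a).}
The conditional probability of $\cA$ given the weights is the proportion
$\pi_n$ of vertices that lie in large components of $\cG(t_0)$. By the theorem
of Erd\H{o}s and R\'enyi, $\pi_n\to\rho(t_0)$ in probability, hence in $L^1$.
So $\P(\cA)=\E[\pi_n]\to\rho(t_0)$ and, if $F$ depends only on the weights,
\[
|\Pt(F)-\P(F)|\le\E\Big|\frac{\pi_n}{\E[\pi_n]}-1\Big|\longrightarrow0.
\]

\paragraph*{Assertions (b) and (c).}
Let $0<\epsilon<\rho(t_0)/4$, and choose $t_0=s_0<\cdots<s_m=t_1$ with
$\rho(s_{j+1})-\rho(s_j)\le\epsilon$. Let $\mathcal E_n$ be the event that, for
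every $j$, the graph $\cG(s_j)$ has exactly one large component and
$|L_n(s_j)/n-\rho(s_j)|\le\epsilon$. By the same theorem
$\P(\mathcal E_n)\to1$, and so $\Pt(\mathcal E_n)\to1$ by (a).

We argue on $\mathcal E_n\cap\cA$. The component of $x$ is large from time
$t_0$ on, so $K_n(s_j)=L_n(s_j)$ for every $j$. Let $t\in[s_j,s_{j+1}]$. Since
$K_n$ and $\rho$ are nondecreasing, $|K_n(t)/n-\rho(t)|\le2\epsilon$. This
proves (b).

If $L_n(t)>K_n(t)$, then $\cG(t)$ has a large component of order $L_n(t)$
disjoint from $\cC(t)$. It is contained in the unique large component of
$\cG(s_{j+1})$, which is $\cC(s_{j+1})$. Hence
\[
3\epsilon n\ge K_n(s_{j+1})-K_n(s_j)\ge L_n(t)\ge L_n(t_0)
\ge(\rho(t_0)-\epsilon)n,
\]
contrary to the choice of $\epsilon$. This proves (c).\qed

\end{document}
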